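\documentclass[a4paper,11pt,leqno,oneside]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Cst}{$C^*$-\relax}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Ss}{\hat{\mathcal S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Counting Proof of the Property of Rapid Decay \\ for Free Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We give a short proof of Vergnioux's theorem that, for $N\geq 3$, the duals of $A_o(Q)$ and
  $A_u(Q)$ have the Property of Rapid Decay exactly when $Q$ is a multiple of a unitary matrix.
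  The evaluation of $\theta$-nets, on which the earlier proofs rest, is replaced by a count of
  orthonormal vectors. One argument covers the orthogonal and the unitary cases.

  MSC~2020: 46L67 (20G42, 43A17)
\end{abstract}

Consider an element $x$ of the group algebra of a free group, supported on the reduced words of
length $n$. Haagerup's inequality \cite{Haa} bounds its norm in the reduced \Cst algebra by its
$\ell^2$-norm:
\begin{displaymath}
  \|x\| \leq (n+1)\, \|x\|_2 .
\end{displaymath}
The proof uses the Cauchy-Schwarz inequality and the shape of triangles in a tree: three reduced
words with trivial product can be written $\sigma^{-1}\tau$, $\tau^{-1}\rho$, $\rho^{-1}\sigma$,
where no two of $\sigma$, $\tau$, $\rho$ begin with the same letter. Groups satisfying such an
inequality, with any polynomial in place of $n+1$, are said to have the {\em Property of Rapid
Decay} (Property RD) \cite{Jol}.

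Vergnioux extended this notion to discrete quantum groups. He proved that the duals of the free
quantum groups $A_o(Q)$ and $A_u(Q)$, with $Q\in GL_N(\CC)$ and $N\geq 3$, have Property RD if
and only if $Q$ is a multiple of a unitary matrix \cite[thms.~3.9 and~3.10]{Ver07}. This theorem
is an ingredient of the proofs of the metric approximation property \cite{Bra12} and of strong
asymptotic freeness \cite{Bra14} for these quantum groups.

\bigskip

The difficulty lies in a normalization constant, the norm of the canonical intertwiner between an
irreducible corepresentation and a tensor product of two others. All the proofs known to us
compute this norm exactly, and then estimate the resulting product of $q$-numbers. Vergnioux
\cite[lemma~3.8]{Ver07} derives it from a formula of \cite{Ver05}, and treats $A_u(Q)$ by a
further reduction. The later and shorter accounts for $A_o(Q)$ \cite{Bra14,BC,BVY} take it from
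the evaluation of $\theta$-nets in Temperley-Lieb recoupling theory \cite{KL}.

In this article we show that no such computation is needed. The relevant quantity is
$\|P\Theta\|^2$, where $P$ is an orthogonal projection and $\Theta$ is a sum of orthonormal
vectors, and it only has to be bounded from below. By Bessel's inequality it is at least the
number of terms of $\Theta$ lying in the range of $P$. In suitable bases, a term lies there as
soon as its three branches begin with distinct letters, just as in a tree, and the rank theorem
shows that there are enough such terms. We use neither Wenzl's recursion, nor recoupling theory,
nor the formula for the dimensions. Apart from the general theory of compact quantum groups, the
only input is Banica's fusion rules.

The steps surrounding this count are not new. The Cauchy-Schwarz estimate of
Lemma~\ref{lem:upper} is a symmetric form of the one in \cite[thm.~3.9]{Ver07}, and the final
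summations over words and lengths follow \cite{Haa,Ver07}. Working with triangles is customary
for groups \cite{RRS,Laf}. The closest precedent for the count itself is in Brannan and Collins
\cite[section~3]{BC}. They use elementary tensors with distinct neighbouring indices to show that
their inequality, obtained from the $\theta$-net formula, is sharp. These tensors are too few to
prove the inequality, see Remark~\ref{rk:elementary}.

\bigskip

The first section fixes the notation and states the facts that we quote. The second one contains
the count. In the third section we rule out the non-unimodular case and then prove the theorem.

\bigskip

We end this introduction with a word on constants. The count gives Haagerup's inequality up to
the factor
\begin{equation} \label{eq:constant}
  C_N = \Big(\frac{N(N-1)}{(N-2)^2}\Big)^3 ,
\end{equation}
which is at most $216$ and tends to $1$ as $N\to\infty$. So it also recovers the refinement that
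Brannan \cite[section~3]{Bra14} obtained for $A_o(I_N)$ from the exact formula.

\section{Notation} \label{sec:notation}

Throughout the article $N\geq 3$ and $Q\in GL_N(\CC)$. Scalar products are linear in the second
variable, and $\|a\|_\HS^2 = \Tr(a^*a)$. We will use the Cauchy-Schwarz inequality in the
following form, for rectangular matrices of compatible sizes:
\begin{equation} \label{eq:cs}
  |\Tr(XYZ)| \leq \|XY\|_\HS\, \|Z\|_\HS \leq \|X\|_\HS\, \|Y\|_\HS\, \|Z\|_\HS .
\end{equation}

The \Cst algebra $A_u(Q)$ is universal for $N^2$ generators $u_{ij}$ such that $U = (u_{ij})$ and
$Q\bar UQ^{-1}$ are unitary, where $\bar U = (u_{ij}^*)$. Adding the relation $U = Q\bar UQ^{-1}$
gives $A_o(Q)$, and in this case $\bar QQ$ is always assumed to be scalar \cite{Wan,VDW}. In both
cases we denote by $\Ss$ the Hopf $*$-algebra generated by the $u_{ij}$, by $\varepsilon$ its
co-unit, and by $h$ the Haar state, which is faithful on $\Ss$. Let $H$ be the completion of
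$\Ss$ for $\|x\|_2 = h(x^*x)^{1/2}$. The reduced norm $\|x\|$ is the norm of the left
multiplication by $x$ on $H$.

The coefficients of a finite-dimensional unitary corepresentation $R\in L(K)\otimes\Ss$ are the
elements $R(a) = (\Tr\otimes\id)((a\otimes 1)R)$, with $a\in L(K)$. They satisfy
$R(a)R'(b) = (R\otimes R')(a\otimes b)$. We need the following standard facts, see \cite{Wor} or
\cite[chapter~1]{NT}.
\begin{itemize}
\item[(W1)] $\Ss$ is the orthogonal direct sum of the spaces of coefficients of the irreducible
  corepresentations. We have $h(R(a)) = \Tr(a\Pi)$, where $\Pi$ is the orthogonal projection onto
  the fixed vectors of $R$.
\item[(W2)] Let $F$ be the positive multiple of ${}^tQ\bar Q$ such that $\Tr F = \Tr F^{-1}$.
  There is an algebra automorphism $\mu$ of $\Ss$ such that $(\id\otimes\mu)(U) = FUF$ and
  $h(xy) = h(y\mu(x))$ for all $x$, $y\in\Ss$.
\item[(W3)] We have $F=1$ if and only if $Q$ is a multiple of a unitary matrix. In this case,
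  called unimodular, $h$ is a trace and $\|R(a)\|_2 = \|a\|_\HS/\sqrt{\dim K}$ for irreducible
  $R$.
\end{itemize}

\bigskip

Let $W$ be the free monoid on two letters $u$, $\bar u$ in the unitary case, and on one letter
$u = \bar u$ in the orthogonal case. The length of a word $\alpha$ is denoted by $|\alpha|$, and
$\bar\alpha$ is obtained by reversing $\alpha$ and exchanging $u$ with $\bar u$. Banica
\cite{Ban96,Ban97} proved that the irreducible corepresentations, up to equivalence, form a
family $(r_\alpha)_{\alpha\in W}$ such that $r_\emptyset = 1$, $r_u = U$,
$r_{\bar u} = Q\bar UQ^{-1}$, $r_{\bar\alpha}$ is conjugate to $r_\alpha$, and
\begin{equation} \label{eq:fusion}
  r_\alpha\otimes r_\beta \simeq
  \bigoplus_{\alpha=\alpha'\tau,~ \beta=\bar\tau\beta'} r_{\alpha'\beta'} .
\end{equation}
In particular $\alpha\mapsto|\alpha|$ is the natural word length on the dual.

We call $(\alpha,\beta,\gamma)$ a {\em triangle} if there are words $\sigma$, $\tau$, $\rho$ such
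that
\begin{equation} \label{eq:triangle}
  \alpha = \bar\sigma\tau, \qquad \beta = \bar\tau\rho, \qquad \gamma = \bar\rho\sigma .
\end{equation}
The lengths of $\sigma$, $\tau$, $\rho$ are determined by those of $\alpha$, $\beta$, $\gamma$,
so that these words are unique. By~(\ref{eq:fusion}), the fixed vectors of
$r_\alpha\otimes r_\beta\otimes r_\gamma$ form a line if $(\alpha,\beta,\gamma)$ is a triangle,
and are zero otherwise.

We write $\Ss_\alpha$ for the space of coefficients of $r_\alpha$, and $x_\alpha$ for the
component of $x\in\Ss$ in it. Put $\Ss_n = \bigoplus_{|\alpha|=n}\Ss_\alpha$ and let $p_n$ be the
orthogonal projection of $H$ onto $\Ss_n$. The definition below is condition~2 of
\cite[def.~2.5]{Ver07}.

\begin{definition}
  The dual of $A_o(Q)$ or $A_u(Q)$ has Property RD with respect to the natural word length if
  there exist $C$, $s\geq 0$ such that
  \begin{displaymath}
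    \forall x\in\Ss \qquad \|x\| \leq C\,\|x\|_{2,s} :=
    C\, \Big(\sum_n (1+n)^{2s}\|p_nx\|_2^2\Big)^{1/2} .
  \end{displaymath}
\end{definition}

\section{Reduced tensors and triangles} \label{sec:count}

In this section $Q$ is a unitary matrix.

\subsection{Reduced tensors}

We first recall the usual model for the corepresentations $r_\alpha$. Let $(\zeta_i)$ be the
canonical basis of $\CC^N$ and $J_u$ the anti-unitary map such that $J_u\zeta_i = Q\zeta_i$. In
the unitary case put $J_{\bar u} = J_u^{-1}$; in the orthogonal case $J_u^2 = Q\bar Q = \pm 1$.
For each letter $v$ we thus have $J_{\bar v}J_v = \pm 1$. The vector
$t_v = \sum J_v\zeta_i\otimes\zeta_i$ satisfies
\begin{equation} \label{eq:pairing}
  t_v^*(J_v\xi\otimes\eta) = (\xi|\eta) \qquad (\xi,\ \eta\in\CC^N),
\end{equation}
and $t_{\bar v} = \pm\sum\zeta_i\otimes J_v\zeta_i$. It is fixed by $r_{\bar v}\otimes r_v$,
because $U$ and $\bar U$ are unitary.

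For a word $\alpha = v_1\cdots v_n$, let $V_\alpha$ be the space $(\CC^N)^{\otimes n}$ with the
corepresentation $r_{v_1}\otimes\cdots\otimes r_{v_n}$. We define an anti-unitary map
$\xi\mapsto\bar\xi$ from $V_\alpha$ to $V_{\bar\alpha}$ by
\begin{displaymath}
  \overline{\xi_1\otimes\cdots\otimes\xi_n} = J_{v_n}\xi_n\otimes\cdots\otimes J_{v_1}\xi_1 .
\end{displaymath}
When $e$ runs over an orthonormal basis of $V_\alpha$, the vectors $\sum\bar e\otimes e$ and
$\sum e\otimes\bar e$ do not depend on this basis. They are fixed: up to sign they are obtained
by nesting vectors $t_v$, and inserting a fixed vector between two legs of another one yields a
fixed vector.

Each factorization $\alpha = \alpha_1\bar vv\alpha_2$, with $v$ a letter, gives an intertwiner
$\id\otimes t_v^*\otimes\id : V_\alpha\to V_{\alpha_1\alpha_2}$ which we call a {\em
contraction}. A tensor is {\em reduced} if it is killed by all contractions. We denote by
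$H_\alpha\subset V_\alpha$ the subspace of reduced tensors, by $m_\alpha$ its dimension, and by
$P_\alpha$ the orthogonal projection onto it, which is an intertwiner. Clearly
$H_{\alpha\beta}\subset H_\alpha\otimes H_\beta$. Since $\bar t_v = \pm t_v$, the map
$\xi\mapsto\bar\xi$ sends $H_\alpha$ onto $H_{\bar\alpha}$.

Let $\alpha = v\alpha'$, with $v$ a letter. If $\alpha'$ does not begin with $\bar v$, then
$H_\alpha = \CC^N\otimes H_{\alpha'}$. If $\alpha' = \bar v\alpha''$, there is one more
contraction $T = t_{\bar v}^*\otimes\id$, and
\begin{equation} \label{eq:kernel}
  H_\alpha = \ker\big(T : \CC^N\otimes H_{\alpha'}\to H_{\alpha''}\big).
\end{equation}
It follows by induction on $|\alpha|$ that {\em the corepresentation on $H_\alpha$ is
$r_\alpha$}. Indeed, by~(\ref{eq:fusion}) the space $\CC^N\otimes H_{\alpha'}$ carries $r_\alpha$
in the first case and $r_\alpha\oplus r_{\alpha''}$ in the second one. In the second case $T$ is
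non-zero on it by~(\ref{eq:pairing}), hence onto the irreducible $H_{\alpha''}$, and its kernel
carries $r_\alpha$.

\bigskip

We now imitate the first letter of a reduced word. For $\alpha = v\alpha'$ and $1\leq i\leq N$,
put
\begin{displaymath}
  H_\alpha^i = H_\alpha\cap(\zeta_i\otimes V_{\alpha'}) .
\end{displaymath}
We say that the vectors of $H_\alpha^i$ have {\em initial} $i$. These $N$ subspaces are mutually
orthogonal. They need not span $H_\alpha$, but they fill a fixed proportion of it.

\begin{lemma} \label{lem:initials}
  Let $\alpha$, $\sigma$, $\tau$ be non-empty words.
  \begin{enumerate}
  \item For every $i$ we have $\dim H_\alpha^i \geq \frac{N-2}{N(N-1)}\, m_\alpha$.
  \item If $\xi\in H_\sigma^i$, $\eta\in H_\tau^j$ and $i\neq j$, then
    $\bar\xi\otimes\eta\in H_{\bar\sigma\tau}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. Write $\alpha = v\alpha'$. If $\alpha' = \bar v\alpha''$, then $H_\alpha^i$ is the kernel of
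  the map~(\ref{eq:kernel}) restricted to $\zeta_i\otimes H_{\alpha'}$, and the rank theorem
  gives
  \begin{displaymath}
    m_\alpha \geq N m_{\alpha'} - m_{\alpha''}, \qquad
    \dim H_\alpha^i \geq m_{\alpha'} - m_{\alpha''} .
  \end{displaymath}
  If $\alpha'$ does not begin with $\bar v$, the same holds without the terms $m_{\alpha''}$. The
  first inequality shows by induction that $m_\alpha\geq(N-1)m_{\alpha'}$ for every non-empty
  $\alpha$. In particular $m_{\alpha''}\leq m_{\alpha'}/(N-1)$, and the second one yields
  $\dim H_\alpha^i\geq\frac{N-2}{N-1}\,m_{\alpha'}$. Finally $m_{\alpha'}\geq m_\alpha/N$.

  2. Since $\bar\xi$ and $\eta$ are reduced, we only have to consider the contraction of the last
  leg of $\bar\xi$ with the first leg of $\eta$. It exists when $\sigma$ and $\tau$ begin with
  the same letter $v$, and it produces the factor $t_v^*(J_v\zeta_i\otimes\zeta_j) =
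  (\zeta_i|\zeta_j) = 0$.
\end{proof}

\subsection{Triangles}

Fix a triangle $(\alpha,\beta,\gamma)$ as in~(\ref{eq:triangle}). Letting $e$, $f$, $g$ run over
orthonormal bases of $V_\sigma$, $V_\tau$, $V_\rho$ respectively, we put
\begin{equation} \label{eq:theta}
  \Theta = \sum_{e,f,g}\, (\bar e\otimes f)\otimes(\bar f\otimes g)\otimes(\bar g\otimes e)
  ~\in~ V_\alpha\otimes V_\beta\otimes V_\gamma .
\end{equation}
This vector is obtained by inserting $\sum f\otimes\bar f$ and $\sum g\otimes\bar g$ in the
middle of $\sum\bar e\otimes e$. Hence it is fixed, and it does not depend on the bases. Put
$P = P_\alpha\otimes P_\beta\otimes P_\gamma$. The next lemma is the one that replaces the
$\theta$-net formula.

\begin{lemma} \label{lem:lower}
  With $C_N$ as in~(\ref{eq:constant}), we have
  $\|P\Theta\|^2 \geq C_N^{-1}\sqrt{m_\alpha m_\beta m_\gamma}$.
\end{lemma}

\begin{proof}
  If $\sigma$ is not empty, choose the orthonormal basis of $V_\sigma$ so that it contains a
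  basis of each of $H_\sigma^1,\ldots,H_\sigma^N$. Do the same for $\tau$ and $\rho$. Call a
  triple $(e,f,g)$ {\em good} if those of its vectors which correspond to non-empty words all
  have an initial, and these initials are pairwise distinct.

  The term $\omega$ of~(\ref{eq:theta}) indexed by a good triple lies in
  $H_\alpha\otimes H_\beta\otimes H_\gamma$. This is the second point of
  Lemma~\ref{lem:initials}, and there is nothing to check at a junction with an empty word. Since
  the terms of~(\ref{eq:theta}) are orthonormal, we get $(\omega|P\Theta) = (\omega|\Theta) = 1$.
  By Bessel's inequality, $\|P\Theta\|^2$ is at least the number of good triples.

  To form a good triple we choose $e$, $f$, $g$ in turn, and at each step at least $N-2$ initials
  are still available. Put $\kappa = \frac{(N-2)^2}{N(N-1)}\leq 1$. By the first point of
  Lemma~\ref{lem:initials} there are at least $\kappa m_\sigma$, $\kappa m_\tau$, $\kappa m_\rho$
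  choices respectively, and this is also true for an empty word. Hence
  \begin{displaymath}
    \|P\Theta\|^2 \geq \kappa^3\, m_\sigma m_\tau m_\rho = C_N^{-1}\, m_\sigma m_\tau m_\rho .
  \end{displaymath}
  It remains to multiply the inequalities $m_\alpha\leq m_\sigma m_\tau$,
  $m_\beta\leq m_\tau m_\rho$ and $m_\gamma\leq m_\rho m_\sigma$.
\end{proof}

\begin{remark} \label{rk:elementary}
  For $A_o(I_N)$, the tensors $\zeta_{i_1}\otimes\cdots\otimes\zeta_{i_n}$ with $i_k\neq i_{k+1}$
  for all $k$ are reduced. They are the ones used in \cite{BC}. There are $N(N-1)^{n-1}$ of them,
  which is an exponentially small fraction of $m_{u^n}$. This is why we prescribe the first leg
  only.
\end{remark}

\begin{lemma} \label{lem:upper}
  For $a\in L(V_\alpha)$, $b\in L(V_\beta)$ and $c\in L(V_\gamma)$ we have
  \begin{displaymath}
    |(\Theta\,|\,(a\otimes b\otimes c)\Theta)| \leq \|a\|_\HS\,\|b\|_\HS\,\|c\|_\HS .
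  \end{displaymath}
\end{lemma}

\begin{proof}
  Rearrange the entries of $a$, $b$, $c$ into matrices indexed by pairs of basis vectors:
  \begin{align*}
    X_{(e,e'),(f,f')} &= (\bar e\otimes f\,|\,a(\bar e'\otimes f')), \\
    Y_{(f,f'),(g,g')} &= (\bar f\otimes g\,|\,b(\bar f'\otimes g')), \\
    Z_{(g,g'),(e,e')} &= (\bar g\otimes e\,|\,c(\bar g'\otimes e')).
  \end{align*}
  This does not change the Hilbert-Schmidt norms, and $(\Theta|(a\otimes b\otimes c)\Theta) =
  \Tr(XYZ)$. We conclude by~(\ref{eq:cs}).
\end{proof}

\section{The Property of Rapid Decay} \label{sec:RD}

\subsection{The non-unimodular case}

The obstruction is the one found in \cite[prop.~3.7]{Ver07}: the ratio $\|y^*\|_2/\|y\|_2$ can be
exponential in the length of $y$. We read it off the modular automorphism.

\begin{proposition} \label{prp:necessary}
  If $Q$ is not a multiple of a unitary matrix, then Property RD fails.
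\end{proposition}

\begin{proof}
  We have $F\neq 1$ and $\Tr F = \Tr F^{-1}$, so that $F$ has a unit eigenvector $\xi$ with
  eigenvalue $\lambda>1$. Put $x = U(\xi\xi^*)$ and $y = x^n$. Then $y\neq 0$ because
  $\varepsilon(x) = 1$. By (W2) we have $\mu(x) = \lambda^2x$, hence
  \begin{displaymath}
    \|y\|^2 \geq h(yy^*) = h(y^*\mu(y)) = \lambda^{2n}\|y\|_2^2 .
  \end{displaymath}
  On the other hand $y\in\Ss_0\oplus\cdots\oplus\Ss_n$, so that
  $\|y\|_{2,s}\leq(1+n)^s\|y\|_2$. Property RD would give $\lambda^n\leq C(1+n)^s$ for all $n$,
  which is absurd.
\end{proof}

\subsection{The unimodular case}

Multiplying $Q$ by a non-zero scalar does not change $A_o(Q)$ or $A_u(Q)$. In the unimodular case
we can therefore use the results of Section~\ref{sec:count}.

\begin{proposition} \label{prp:trilinear}
  Assume that $Q$ is unitary. For all $n$, $k$, $l\in\NN$ and $x\in\Ss_n$, $y\in\Ss_k$,
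  $z\in\Ss_l$ we have
  \begin{displaymath}
    |h(xyz)| \leq C_N\, \|x\|_2\,\|y\|_2\,\|z\|_2 .
  \end{displaymath}
\end{proposition}

\begin{proof}
  Suppose first that $x = r_\alpha(a)$, $y = r_\beta(b)$, $z = r_\gamma(c)$, where $a$, $b$, $c$
  are operators on $H_\alpha$, $H_\beta$, $H_\gamma$, extended by zero to $V_\alpha$, $V_\beta$,
  $V_\gamma$. By (W1) we have $h(xyz) = \Tr((a\otimes b\otimes c)\Pi)$, where $\Pi$ projects onto
  the fixed vectors in $H_\alpha\otimes H_\beta\otimes H_\gamma$. This vanishes unless
  $(\alpha,\beta,\gamma)$ is a triangle. For a triangle the range of $\Pi$ is a line, spanned by
  the fixed vector $P\Theta$, which is non-zero by Lemma~\ref{lem:lower}. Since
  $P(a\otimes b\otimes c)P = a\otimes b\otimes c$, Lemmas~\ref{lem:lower} and~\ref{lem:upper}
  and (W3) give
  \begin{displaymath}
    |h(xyz)| = \frac{|(\Theta\,|\,(a\otimes b\otimes c)\Theta)|}{\|P\Theta\|^2}
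    \leq C_N\, \frac{\|a\|_\HS\|b\|_\HS\|c\|_\HS}{\sqrt{m_\alpha m_\beta m_\gamma}}
    = C_N\, \|x\|_2\|y\|_2\|z\|_2 .
  \end{displaymath}

  In general we decompose $x$, $y$, $z$ into their components. Only triangles contribute, so that
  \begin{displaymath}
    |h(xyz)| \leq C_N \sum_{\sigma,\tau,\rho}
    \|x_{\bar\sigma\tau}\|_2\, \|y_{\bar\tau\rho}\|_2\, \|z_{\bar\rho\sigma}\|_2 .
  \end{displaymath}
  Here $\sigma$, $\tau$, $\rho$ run over the words of respective lengths $\frac{n+l-k}2$,
  $\frac{n+k-l}2$, $\frac{k+l-n}2$, and the sum is empty unless these numbers belong to $\NN$.
  The matrix $(\|x_{\bar\sigma\tau}\|_2)_{\sigma,\tau}$ has Hilbert-Schmidt norm $\|x\|_2$, and
  similarly for $y$ and $z$. We conclude by~(\ref{eq:cs}).
\end{proof}

\begin{theorem}[Vergnioux] \label{thm:RD}
  Let $N\geq 3$ and $Q\in GL_N(\CC)$. Consider the dual of $A_u(Q)$, or the dual of $A_o(Q)$ with
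  $\bar QQ$ scalar. It has Property RD with respect to the natural word length if and only if $Q$
  is a multiple of a unitary matrix. In this case we have, for all $n$, $k$, $l\in\NN$ and
  $x\in\Ss_n$,
  \begin{displaymath}
    \|p_l\,x\,p_k\| \leq C_N\,\|x\|_2 \qquad\text{and}\qquad \|x\| \leq C_N\,(n+1)\,\|x\|_2 .
  \end{displaymath}
\end{theorem}

\begin{proof}
  In view of Proposition~\ref{prp:necessary} we can assume that $Q$ is unitary. Take $y\in\Ss_k$
  and put $w = p_l(xy)$. Then $w^*\in\Ss_l$ and, $h$ being a trace,
  Proposition~\ref{prp:trilinear} gives
  \begin{displaymath}
    \|w\|_2^2 = h(w^*xy) = h(xyw^*) \leq C_N\,\|x\|_2\,\|y\|_2\,\|w\|_2 .
  \end{displaymath}
  This is the first inequality.

  By~(\ref{eq:fusion}), $p_lxp_k$ vanishes unless $l = k+n-2q$ for some $q\in\{0,\ldots,n\}$.
  Hence $x$ is the sum of the $n+1$ operators $\sum_k p_{k+n-2q}\,x\,p_k$, where $p_l = 0$ for
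  $l<0$. For fixed $q$ the summands have mutually orthogonal sources and mutually orthogonal
  ranges, so that each of these operators has norm at most $C_N\|x\|_2$. This is the second
  inequality.

  Finally, for an arbitrary $x\in\Ss$ we obtain
  \begin{displaymath}
    \|x\| \leq C_N\sum_n(n+1)\,\|p_nx\|_2 \leq
    C_N\Big(\sum_n\frac1{(n+1)^2}\Big)^{1/2}\|x\|_{2,2},
  \end{displaymath}
  which is Property RD.
\end{proof}

\small
\begin{thebibliography}{VDW96}

\bibitem[Ban96]{Ban96} T.~Banica. Th\'eorie des repr\'esentations du groupe quantique compact
  libre $O(n)$. {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 322:241--244, 1996.

\bibitem[Ban97]{Ban97} T.~Banica. Le groupe quantique compact libre $U(n)$. {\em Comm. Math.
  Phys.}, 190:143--172, 1997.

\bibitem[BC18]{BC} M.~Brannan and B.~Collins. Highly entangled, non-random subspaces of tensor
  products from quantum groups. {\em Comm. Math. Phys.}, 358:1007--1025, 2018.

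\bibitem[Bra12]{Bra12} M.~Brannan. Approximation properties for free orthogonal and free unitary
  quantum groups. {\em J. Reine Angew. Math.}, 672:223--251, 2012.

\bibitem[Bra14]{Bra14} M.~Brannan. Strong asymptotic freeness for free orthogonal quantum groups.
  {\em Canad. Math. Bull.}, 57:708--720, 2014.

\bibitem[BVY19]{BVY} M.~Brannan, R.~Vergnioux and S.-G.~Youn. Property RD and hypercontractivity
  for orthogonal free quantum groups. arXiv:1911.04682, 2019.

\bibitem[Haa79]{Haa} U.~Haagerup. An example of a nonnuclear \Cst algebra, which has the metric
  approximation property. {\em Invent. Math.}, 50:279--293, 1978/79.

\bibitem[Jol90]{Jol} P.~Jolissaint. Rapidly decreasing functions in reduced \Cst algebras of
  groups. {\em Trans. Amer. Math. Soc.}, 317:167--196, 1990.

\bibitem[KL94]{KL} L.~Kauffman and S.~Lins. {\em Temperley-Lieb recoupling theory and invariants
  of $3$-manifolds}. Ann. of Math. Studies 134, Princeton University Press, 1994.

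\bibitem[Laf00]{Laf} V.~Lafforgue. A proof of property (RD) for cocompact lattices of
  $SL(3,\mathbb R)$ and $SL(3,\CC)$. {\em J. Lie Theory}, 10:255--267, 2000.

\bibitem[NT13]{NT} S.~Neshveyev and L.~Tuset. {\em Compact quantum groups and their
  representation categories}. Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[RRS98]{RRS} J.~Ramagge, G.~Robertson and T.~Steger. A Haagerup inequality for
  $\tilde A_1\times\tilde A_1$ and $\tilde A_2$ buildings. {\em Geom. Funct. Anal.}, 8:702--731,
  1998.

\bibitem[VDW96]{VDW} A.~Van Daele and S.~Wang. Universal quantum groups. {\em Internat. J.
  Math.}, 7:255--263, 1996.

\bibitem[Ver05]{Ver05} R.~Vergnioux. Orientation of quantum Cayley trees and applications. {\em
  J. Reine Angew. Math.}, 580:101--138, 2005.

\bibitem[Ver07]{Ver07} R.~Vergnioux. The property of rapid decay for discrete quantum groups.
  {\em J. Operator Theory}, 57:303--324, 2007. Statement numbers refer to arXiv:2006.02122.

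\bibitem[Wan95]{Wan} S.~Wang. Free products of compact quantum groups. {\em Comm. Math. Phys.},
  167:671--692, 1995.

\bibitem[Wor87]{Wor} S.~L.~Woronowicz. Compact matrix pseudogroups. {\em Comm. Math. Phys.},
  111:613--665, 1987.

\end{thebibliography}

\end{document}
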